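\documentclass[10pt,reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\bB{\mathbb{B}}
\newcommand\bL{\mathbb{L}}
\newcommand\bH{\mathbb{H}}
\newcommand\bE{\mathbb{E}}
\newcommand\fR{\mathbf{R}}
\newcommand\cE{\mathcal{E}}
\newcommand\cS{\mathcal{S}}
\newcommand\rF{\mathscr{F}}

\begin{document}

\title[An energy proof for degenerate SPDEs]
{An energy proof of the sharp $L_p$-regularity for SPDEs with unbounded and fully degenerate leading coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of I.~Kim and K.-H.~Kim on existence, uniqueness, and weighted $L_p$-regularity, $p\geq2$, for the equation
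\[
du=(a^{ij}(\omega,t)u_{x^ix^j}+f)\,dt+(\sigma^{ik}(\omega,t)u_{x^i}+g^k)\,dw^k_t,\quad u(0,\cdot)=u_0 .
\]
The coefficients are random and may be unbounded, and the matrix $a-\frac12\sigma\sigma^*$ is only nonnegative. The proof consists in writing It\^o's formula for $\|e^{r\Delta}u_{x^ix^j}\|_{L_p}^p$ and integrating it in $r$. It needs no regularity theorem for nondegenerate equations, deterministic or stochastic, and no singular integrals, It\^o--Wentzell formula, or time change. For each second derivative, the constant in front of the free terms is at most $2p$.
\end{abstract}

\maketitle

\section{Introduction}

A parabolic equation smooths its data only while its diffusion is active. Consider the stochastic partial differential equation (SPDE)
\begin{equation}\label{main eqn}
du=(a^{ij}(t)u_{x^ix^j}+f)\,dt+(\sigma^{ik}(t)u_{x^i}+g^k)\,dw^k_t,\quad 0<t\leq\tau;\quad u(0,\cdot)=u_0
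\end{equation}
on $\fR^d$, with random coefficients that do not depend on $x$. Here the strength of the diffusion is the smallest eigenvalue $\delta(t)$ of the matrix
\begin{equation}\label{alpha}
\alpha^{ij}(t):=a^{ij}(t)-\tfrac12\sigma^{ik}(t)\sigma^{jk}(t).
\end{equation}
Degenerate SPDEs were solved in Sobolev spaces, with no gain of derivatives, in \cite{KR,GGK}. I.~Kim and K.-H.~Kim \cite{KK} proved that the solution of \eqref{main eqn} gains two derivatives in $L_p$ with respect to the measure $\delta(t)\,dt\,dP$. They assume only that $\delta\geq0$ and that $a^{ij}$ and $|\sigma^i|_{l_2}^2$ are locally integrable in time. Their result is Theorem \ref{main thm} below. For deterministic estimates of this type see \cite{KK18,K23}.

The proof in \cite{KK} is a chain of reductions. The It\^o--Wentzell formula removes $\sigma$, a small viscosity makes $\delta$ positive, and a random time change makes $\delta=1$. An auxiliary Wiener process, a second use of the It\^o--Wentzell formula, and a conditional expectation then lead to the stochastic heat equation. At that point Krylov's estimate \cite{Kr99,Kr00} is quoted. That estimate rests on the $L_p$-theory of the deterministic heat equation and on a parabolic Littlewood--Paley inequality (see \cite{Kr94}). Another approach to it uses the $H^\infty$-calculus and $R$-boundedness \cite{NVW}; see \cite{PV} for coefficients measurable in $(\omega,t)$ and \cite{LNVW} for recent developments.

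In this article we estimate the solution directly. Let $P_r=e^{r\Delta}$ be the heat semigroup, let $z$ be a second derivative of $u$, and put
\begin{equation}\label{Q}
Q(z,h):=\int_0^\infty\!\!\int_{\fR^d}|P_rz|^{p-2}|\nabla P_rh|^2\,dx\,dr .
\end{equation}
We write the usual $L_p$-energy identity for $P_rz$ and integrate it in $r$. The dissipation gives $p(p-1)\delta\,Q(z,z)$, which is exactly $\delta\|z\|^p_{L_p}$. The deterministic and the stochastic free terms both give expressions of the form $Q(z,h)$, and
\[
Q(z,h)\leq2\|z\|_{L_p}^{p-2}\|h\|_{L_p}^2 .
\]
This inequality follows at once from the energy identity for the heat flow of the pair $(z,h)$. H\"older's inequality then finishes the estimate and produces the weights.

The separate ingredients are known. The formula for $Q(z,z)$ is a Hardy--Stein identity. Such identities are a classical route to Littlewood--Paley inequalities \cite[Chapter IV]{St}, \cite{BBL}. The work closest to our Lemma \ref{heat lem} is that of Bogdan, Gutowski, and Pietruska-Pa\l uba \cite{BGP}. It contains the identity for the Gaussian semigroup and, for jump semigroups, controls mixed terms by applying the identity to a pair of functions. Differentiating a function of two heat extensions is also the principle of the Bellman function method in \cite{NV}. Semigroup descriptions of interpolation norms were used for stochastic convolutions in \cite{DL,BH}. The energy computation in Lemma \ref{energy lem} and the a priori bound in Theorem \ref{well thm} are standard \cite{KR,GGK,Kr10}, and the combination $f-\sigma^{ik}g^k_{x^i}$ that we use appears in \cite{KK}. What we add is the observation that integrating the energy identity in $r$ yields the sharp estimate. We have not seen this argument elsewhere.

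Compared with \cite{KK}, the proof has the following features.
\begin{enumerate}
\item No maximal regularity result is quoted. The estimates for the deterministic and stochastic heat equations, $p\geq2$, come out as special cases.
\item Degeneracy, randomness of the coefficients, and gradient noise need no separate steps. The variables $(\omega,t,x)$ are never changed.
\item The constant for the free terms is explicit (Lemma \ref{key lem}).
\end{enumerate}

The theorem is stated in Section \ref{sec main}. Section \ref{sec det} contains two lemmas on the heat semigroup. In Section \ref{sec sto} we solve the equation in $L_p$ and estimate the second derivatives, and Section \ref{sec pf} collects these results.

The following notation is used throughout.
\begin{itemize}
\item Repeated indices $i,j\in\{1,\dots,d\}$ and $k\in\{1,2,\dots\}$ are summed, and $D_iu=u_{x^i}$.
\item $\|\cdot\|_p$ is the norm in $L_p=L_p(\fR^d)$ or in $L_p(l_2)=L_p(\fR^d;l_2)$, and $|\cdot|$ is the Euclidean or $l_2$-norm. We write $|\nabla h|^2=\sum_i|h_{x^i}|^2$. Integrals in $x$ are over $\fR^d$.
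\item $\cS$ is the Schwartz space, $\hat h$ is the Fourier transform of $h$, and $B_R=\{x:|x|\leq R\}$.
\item $P_r$ is convolution with $(4\pi r)^{-d/2}e^{-|x|^2/(4r)}$, and $c_p:=p(p-1)$.
\item We set $0^0=1$, $0^{-s}=\infty$ for $s>0$, and $0\cdot\infty=0$. A distribution outside a given space has infinite norm in that space.
\item $N(\cdots)$ is a constant determined by the listed quantities.
\end{itemize}

\section{Setting and main results}\label{sec main}

We work on a complete probability space $(\Omega,\rF,P)$ with a filtration $(\rF_t)_{t\geq0}$ such that $\rF_0$ contains the null sets. The $w^k_t$ are independent Wiener processes with respect to this filtration.

For $\gamma\in\fR$, the spaces $H^\gamma_p$ and $H^\gamma_p(l_2)$ are defined by the norm $\|(1-\Delta)^{\gamma/2}h\|_p$. The norms of $h_x$ and $h_{xx}$ in these spaces are the sums of the norms of their entries $h_{x^i}$ and $h_{x^ix^j}$.

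Fix a real function $\Psi\in\cS$ such that $\hat\Psi$ is supported in $\{1/2\leq|\xi|\leq2\}$ and $\sum_{n\in\mathbb Z}\hat\Psi(2^{-n}\xi)=1$ for $\xi\neq0$. The dyadic pieces of a tempered distribution $h$ are given by
\[
\hat h_n=\hat\Psi(2^{-n}\cdot)\hat h\quad(n\geq1),\qquad h_0=h-\sum_{n\geq1}h_n,
\]
and the Besov space $B^s_p$ is defined by the norm
\begin{equation}\label{besov}
\|h\|_{B^s_p}=\|h_0\|_p+\Big(\sum_{n\geq1}2^{nsp}\|h_n\|_p^p\Big)^{1/p}.
\end{equation}
The operator $(1-\Delta)^{\gamma/2}$ is an isomorphism of $B^{\gamma+s}_p$ onto $B^s_p$ \cite[Section 6.2]{BL}. As in \cite[Section 5]{KK}, we treat it as an isometry. That is, the initial data in $B_p^{\gamma+2-2/p}$ are measured by $\|(1-\Delta)^{\gamma/2}h\|_{B_p^{2-2/p}}$; see Remark \ref{norm rem}.

Put $\bH^\gamma_p=L_p(\Omega,\rF_0;H^\gamma_p)$ and $\bB^s_p=L_p(\Omega,\rF_0;B^s_p)$. For a stopping time $\tau$ and a predictable weight $\rho$ with values in $[0,\infty]$, let $\bH^\gamma_p(\tau,\rho)$ consist of the predictable processes $h$ with
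\[
\|h\|^p_{\bH^\gamma_p(\tau,\rho)}:=\bE\int_0^\tau\|h(t)\|^p_{H^\gamma_p}\,\rho(t)\,dt<\infty .
\]
Its $l_2$-valued version is $\bH^\gamma_p(\tau,\rho,l_2)$. We omit $\rho$ when $\rho=1$, and write $\bL_p$ for $\bH^0_p$.

We may take $(a^{ij})$ symmetric. Let $|\sigma(t)|:=\max_i|\sigma^i(t)|_{l_2}$.

\begin{assumption}\label{co as}
The coefficients $a^{ij}$ and $\sigma^{ik}$ are predictable, the smallest eigenvalue $\delta(t)$ of the matrix \eqref{alpha} is nonnegative, and almost surely
\[
\Lambda_t:=\int_0^t\Big(\sum_{i,j}|a^{ij}(s)|+|\sigma(s)|^2\Big)ds<\infty\qquad\text{for all }t>0 .
\]
\end{assumption}

\begin{definition}\label{def sol}
Let $\tau$ be bounded, $u_0\in\bH^\gamma_p$, $f\in\bH^\gamma_p(\tau)$, and $g\in\bH^\gamma_p(\tau,l_2)$. An adapted process $u$ with paths in $C([0,\tau];H^\gamma_p)$ is a solution of \eqref{main eqn} if for each $\phi\in C_c^\infty(\fR^d)$, almost surely for all $t\leq\tau$,
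\begin{equation}\label{weak}
\begin{split}
(u(t),\phi)=(u_0,\phi)&+\int_0^t\big[a^{ij}(u,\phi_{x^ix^j})+(f,\phi)\big]\,ds\\
&+\int_0^t\big[-\sigma^{ik}(u,\phi_{x^i})+(g^k,\phi)\big]\,dw^k_s .
\end{split}
\end{equation}
If also $\bE\sup_{t\leq\tau}\|u(t)\|^p_{H^\gamma_p}<\infty$, we write $u\in L_p(\Omega;C([0,\tau];H^\gamma_p))$.
\end{definition}

Since $\Lambda_\tau<\infty$, each term in \eqref{weak} converges in probability, uniformly in $t$, when the test functions converge in $\cS$. Hence \eqref{weak} holds for every $\phi\in\cS$.

We can now state the main theorem of \cite{KK}.

\begin{theorem}\label{main thm}
Let Assumption \ref{co as} hold. Let $p\in[2,\infty)$, $\gamma\in\fR$, $T\in[0,\infty)$, and let $\tau\leq T$ be a stopping time. Suppose that
\begin{gather*}
u_0\in\bB_p^{\gamma+2-2/p},\qquad f\in\bH^\gamma_p(\tau)\cap\bH^\gamma_p(\tau,\delta^{1-p}),\\
g\in\bH^\gamma_p(\tau,l_2)\cap\bH^{\gamma+1}_p(\tau,\delta^{1-p/2},l_2),\\
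g_x\in\bH^\gamma_p(\tau,|\sigma|^p,l_2)\cap\bH^\gamma_p(\tau,|\sigma|^p\delta^{1-p},l_2).
\end{gather*}
Then \eqref{main eqn} has exactly one solution $u\in L_p(\Omega;C([0,\tau];H^\gamma_p))$. It satisfies
\begin{equation}\label{sup est}
\begin{split}
\bE\sup_{t\leq\tau}\|u(t)\|^p_{H^\gamma_p}\leq N_1\Big(&\|u_0\|^p_{\bH^\gamma_p}+\|f\|^p_{\bH^\gamma_p(\tau)}\\
&+\|g\|^p_{\bH^\gamma_p(\tau,l_2)}+\|g_x\|^p_{\bH^\gamma_p(\tau,|\sigma|^p,l_2)}\Big)
\end{split}
\end{equation}
and
\begin{equation}\label{main est}
\begin{split}
\|u_{xx}\|_{\bH^\gamma_p(\tau,\delta)}\leq N_2\Big(&\|u_0\|_{\bB_p^{\gamma+2-2/p}}+\|f\|_{\bH^\gamma_p(\tau,\delta^{1-p})}\\
&+\|g_x\|_{\bH^\gamma_p(\tau,|\sigma|^p\delta^{1-p},l_2)}+\|g_x\|_{\bH^\gamma_p(\tau,\delta^{1-p/2},l_2)}\Big),
\end{split}
\end{equation}
with $N_1=N_1(p,T)$ and $N_2=N_2(d,p)$.
\end{theorem}

The proof is completed in Section \ref{sec pf}. From now on $p\in[2,\infty)$ is fixed.

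\begin{remark}\label{norm rem}
If $u_0$ is measured by the equivalent norm \eqref{besov} with $s=\gamma+2-2/p$, then the constant in front of $u_0$ in \eqref{main est} also depends on $\gamma$. No proof can avoid this. Indeed, take $p=2$, the equation $u_t=\Delta u$, and $u_0\neq0$ with $\hat u_0$ supported in $\{1/2<|\xi|<1\}$. Then \eqref{besov} does not depend on $s$, while the left side of \eqref{main est} is unbounded as $\gamma\to\infty$.
\end{remark}

\section{Deterministic estimates for the heat semigroup}\label{sec det}

Recall the form $Q$ from \eqref{Q}.

\begin{lemma}\label{heat lem}
Let $z\in L_p$, and let $h\in L_p$ or $h\in L_p(l_2)$. Then
\[
c_p\,Q(z,z)=\|z\|_p^p,\qquad Q(z,h)\leq2\|z\|_p^{p-2}\|h\|_p^2 .
\]
\end{lemma}

\begin{proof}
Let $V\in L_p$ or $V\in L_p(l_2)$, and put $V_r=P_rV$. For $r>0$ all derivatives of $V_r$ are $p$-integrable, so we may integrate by parts:
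\begin{align}
-\frac{d}{dr}\|V_r\|_p^p&=-p\int|V_r|^{p-2}\,V_r\cdot\Delta V_r\,dx\notag\\
&=p\int\Big(|V_r|^{p-2}|\nabla V_r|^2+(p-2)|V_r|^{p-4}\sum_i(V_r\cdot D_iV_r)^2\Big)dx .\label{flow}
\end{align}
The last term is read as zero where $V_r=0$. The norm $\|V_r\|_p$ tends to $\|V\|_p$ as $r\downarrow0$, and to $0$ as $r\to\infty$. (The second limit follows from Young's convolution inequality if $V$ is also integrable, and by density in general.) Thus the integral of \eqref{flow} over $r\in(0,\infty)$ equals $\|V\|_p^p$.

For the scalar function $V=z$, the right side of \eqref{flow} is $c_p\int|V_r|^{p-2}|\nabla V_r|^2dx$. This proves the identity.

For the inequality we may assume $h\neq0$. We may also assume $z\neq0$, because $Q(0,h)=0$ if $p>2$, and neither side involves $z$ if $p=2$. By homogeneity in each argument, let $\|z\|_p=1$ and $\|h\|_p^2=2/p$. Take $V=(z,h)$, so that $|V_r|\geq|P_rz|$ and $|\nabla V_r|\geq|\nabla P_rh|$. Dropping the last term of \eqref{flow}, and using the triangle inequality in $L_{p/2}$, we get
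\[
p\,Q(z,h)\leq\|V\|_p^p\leq\big(\|z\|_p^2+\|h\|_p^2\big)^{p/2}=(1+2/p)^{p/2}\leq e .
\]
Hence $Q(z,h)\leq e/p\leq2\|h\|_p^2$.
\end{proof}

The next lemma handles the initial data. It is one half of the well-known description of Besov spaces by the heat semigroup, and we include the usual argument.

\begin{lemma}\label{besov lem}
If $h\in B_p^{2-2/p}$ and $\mu,\nu\in\{1,\dots,d\}$, then
\[
\|h\|_p^p+\int_0^\infty\|D_\mu D_\nu P_rh\|_p^p\,dr\leq N(d,p)\|h\|^p_{B_p^{2-2/p}} .
\]
\end{lemma}

\begin{proof}
Put $b_n=4^{n(1-1/p)}\|h_n\|_p$, so that $\sum_{n\geq0}b_n^p\leq\|h\|^p_{B_p^{2-2/p}}$. The bound for $\|h\|_p\leq\sum_n\|h_n\|_p$ follows from H\"older's inequality. Next,
\[
\|D_\mu D_\nu P_rh_n\|_p\leq N(d)\min(4^n,r^{-1})\|h_n\|_p .
\]
The first bound holds because $h_n=h_n*2^{nd}\chi(2^n\cdot)$ for a fixed $\chi\in\cS$ with $\hat\chi=1$ on $B_3$. The second follows by differentiating the heat kernel. With $\kappa(s)=\min(s^{1/p},s^{1/p-1})$, this gives
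\[
r^{1/p}\|D_\mu D_\nu P_rh\|_p\leq N\sum_{n\geq0}\kappa(4^nr)\,b_n .
\]
Since $\sum_n\kappa(4^nr)\leq N(p)$ for all $r>0$, H\"older's inequality yields
\[
r\|D_\mu D_\nu P_rh\|^p_p\leq N\sum_{n\geq0}\kappa(4^nr)\,b_n^p .
\]
Integrate with respect to $dr/r$ and use $\int_0^\infty\kappa(s)\,ds/s<\infty$.
\end{proof}

\section{Stochastic linear equations in $L_p$}\label{sec sto}

In this section Assumption \ref{co as} holds and $\tau\leq T$ is a stopping time. It is convenient to write $f=F+\sigma^{ik}g^k_{x^i}$. Thus we study
\begin{equation}\label{F eqn}
du=(a^{ij}u_{x^ix^j}+\sigma^{ik}g^k_{x^i}+F)\,dt+(\sigma^{ik}u_{x^i}+g^k)\,dw^k_t,\quad u(0,\cdot)=u_0,
\end{equation}
with data
\begin{equation}\label{data}
u_0\in\bL_p,\qquad F\in\bL_p(\tau),\qquad g\in\bL_p(\tau,l_2).
\end{equation}
A solution is an adapted process with paths in $C([0,\tau];L_p)$ that satisfies \eqref{weak} with $(f,\phi)=(F,\phi)-\sigma^{ik}(g^k,\phi_{x^i})$. This makes sense, and again extends to $\phi\in\cS$, because almost surely
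\[
\int_0^\tau|\sigma|\,\|g\|_p\,dt\leq\Lambda_\tau^{1/2}\Big(\int_0^\tau\|g\|_p^2\,dt\Big)^{1/2}<\infty .
\]

\begin{lemma}[Energy identity]\label{energy lem}
Let $u$ solve \eqref{F eqn} with data \eqref{data}. Let $K$ be convolution with a real function $\psi\in\cS$, and put $v=Ku$. Then almost surely, for all $t\leq\tau$,
\begin{equation}\label{energy}
\begin{split}
&\|v(t)\|_p^p+c_p\int_0^t\!\!\int|v|^{p-2}\alpha^{ij}v_{x^i}v_{x^j}\,dx\,ds\\
&\quad=\|Ku_0\|_p^p+\int_0^t\!\!\int\Big(p|v|^{p-2}v\,KF+\frac{c_p}2|v|^{p-2}|Kg|^2\Big)dx\,ds+M_t ,
\end{split}
\end{equation}
where $M$ is a continuous local martingale with $M_0=0$ and
\begin{equation}\label{qv}
\langle M\rangle_t\leq p^2\int_0^t\|v\|_p^{2p-2}\|Kg\|_p^2\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Testing the equation with $\psi(x-\cdot)$ shows that $dv=b\,dt+h^k\,dw^k_t$ for each $x$, where
\[
b=a^{ij}v_{x^ix^j}+\sigma^{ik}(Kg^k)_{x^i}+KF,\qquad h^k=\sigma^{ik}v_{x^i}+Kg^k .
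\]
By Young's convolution inequality, for both $q=p$ and $q=\infty$,
\[
\sup_{t\leq\tau}\|v\|_q+\int_0^\tau\big(\|b\|_q+\|h\|_q^2\big)\,dt<\infty\quad\text{(a.s.)}.
\]
Apply the scalar It\^o formula to $|v(t,x)|^p$ and integrate over $x\in B_R$. After stopping, the bound with $q=\infty$ justifies the ordinary and stochastic Fubini theorems. The bound with $q=p$ and H\"older's inequality allow $R\to\infty$, by dominated convergence for ordinary and stochastic integrals. We obtain the familiar formula (cf. \cite[Lemma 5.1]{Kr10})
\[
d\|v\|_p^p=\int\Big(p|v|^{p-2}v\,b+\frac{c_p}2|v|^{p-2}|h|^2\Big)dx\,dt+\Big(\int p|v|^{p-2}v\,h^k\,dx\Big)dw^k_t .
\]
Integration by parts gives
\[
\int p|v|^{p-2}v\,(b-KF)\,dx=-c_p\int|v|^{p-2}\big(a^{ij}v_{x^i}v_{x^j}+\sigma^{ik}v_{x^i}Kg^k\big)\,dx,
\]
while
\[
\tfrac12|h|^2=\tfrac12\sigma^{ik}\sigma^{jk}v_{x^i}v_{x^j}+\sigma^{ik}v_{x^i}Kg^k+\tfrac12|Kg|^2 .
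\]
The mixed terms cancel, and \eqref{energy} follows. Finally, $\int p|v|^{p-2}v\,v_{x^i}\,dx=\int D_i|v|^p\,dx=0$. So $h^k$ can be replaced by $Kg^k$ in the stochastic integral, and \eqref{qv} follows from the Minkowski and H\"older inequalities.
\end{proof}

\begin{theorem}[Well-posedness]\label{well thm}
For any data \eqref{data}, equation \eqref{F eqn} has a unique solution, and
\begin{equation}\label{F sup}
\bE\sup_{t\leq\tau}\|u(t)\|_p^p\leq N(p,T)\Big(\|u_0\|^p_{\bL_p}+\|F\|^p_{\bL_p(\tau)}+\|g\|^p_{\bL_p(\tau,l_2)}\Big).
\end{equation}
\end{theorem}

\begin{proof}
{\bf Part I.} (Estimate and uniqueness) Let $u$ be a solution. Put
\[
\theta=\tau\wedge\inf\{t\leq\tau:\|u(t)\|_p\geq n\},\qquad S=\sup_{t\leq\theta}\|P_ru(t)\|_p .
\]
Then $S\leq\max(n,\|u_0\|_p)$, so $\bE S^p<\infty$. Use \eqref{energy} with $K=P_r$ and drop the nonnegative term containing $\alpha$. Since $P_r$ is a contraction, the H\"older and Burkholder--Davis--Gundy inequalities give
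\[
\bE S^p\leq\bE\|u_0\|_p^p+N(p)\,\bE\Big[S^{p-1}\int_0^\tau\|F\|_p\,dt+S^{p-2}G^2+S^{p-1}G\Big],
\]
where $G^2=\int_0^\tau\|g\|_p^2\,dt$. Absorb the powers of $S$ by Young's inequality, and apply H\"older's inequality in $t$. This bounds $\bE S^p$ by the right side of \eqref{F sup}. Fatou's lemma, as $r\downarrow0$ and then $n\to\infty$, proves \eqref{F sup}. Uniqueness follows by linearity.

\smallskip
{\bf Part II.} (Existence) We truncate the frequencies of the data. Let $\cE_n$ be the Hilbert space of real functions $h\in L_2$ with $\hat h$ supported in $B_n$. Each $D_i$ is a bounded operator on $\cE_n$, and $\cE_n$ embeds continuously in $L_2\cap L_\infty\subset L_p$. Fix a real $\zeta\in\cS$ with unit integral and $\hat\zeta$ supported in $B_1$, and set
\[
\Pi_nh=(1_{B_n}h)*n^d\zeta(n\,\cdot).
\]
Each $\Pi_n$ is bounded from $L_p$ to $\cE_n$. On $L_p$ these operators are uniformly bounded and converge strongly to the identity. The same statements hold for $l_2$-valued functions. By dominated convergence, $(\Pi_nu_0,\Pi_nF,\Pi_ng)$ tends to $(u_0,F,g)$ in the spaces \eqref{data}.

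With the truncated data, \eqref{F eqn} is a linear It\^o equation in $\cE_n$, and Picard iteration solves it. In detail, for $\eta>0$ let $\theta_m=\tau\wedge\inf\{t:\Lambda_t\geq m\eta\}$ and $J_m=[\theta_m,\theta_{m+1}]$, $m\geq0$. For a continuous adapted $\cE_n$-valued process $y$, Doob's inequality gives
\begin{multline*}
\bE\sup_{t\in J_m}\Big\|\int_{\theta_m}^ta^{ij}y_{x^ix^j}\,ds+\int_{\theta_m}^t\sigma^{ik}y_{x^i}\,dw^k_s\Big\|_2^2\\
\leq N(d,n)(\eta^2+\eta)\,\bE\sup_{t\in J_m}\|y(t)\|_2^2 .
\end{multline*}
The integrals of the free terms are finite in the same norm, since $\Lambda$ increases by at most $\eta$ on $J_m$. For small $\eta=\eta(d,n)$, the contraction principle solves the equation on $J_0,J_1,\dots$ in turn. Almost surely $\theta_m=\tau$ for all large $m$, so we obtain a solution $u^n$ on $[0,\tau]$.

By Part I, $(u^n)$ is a Cauchy sequence in $L_p(\Omega;C([0,\tau];L_p))$. Since $\Lambda_\tau<\infty$, each term of the weak formulation converges in probability, uniformly in $t$. The limit therefore solves \eqref{F eqn}.
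\end{proof}

We come to the main step.

\begin{lemma}[Second derivatives]\label{key lem}
Let $u$ be the solution from Theorem \ref{well thm}. Then for all $\mu,\nu\in\{1,\dots,d\}$,
\[
\|u_{x^\mu x^\nu}\|_{\bL_p(\tau,\delta)}\leq A+B,
\]
where
\begin{align*}
A&=\Big(2\,\bE\int_0^\infty\|D_\mu D_\nu P_ru_0\|_p^p\,dr\Big)^{1/p},\\
B&=2p\Big(\|F\|_{\bL_p(\tau,\delta^{1-p})}+\|g_{x^\nu}\|_{\bL_p(\tau,\delta^{1-p/2},l_2)}\Big).
\end{align*}
\end{lemma}

\begin{proof}
We may assume $A+B<\infty$. Then, for almost all $(\omega,t)$ with $t\leq\tau$, we have $g_{x^\nu}\in L_p(l_2)$, and $F=0$ whenever $\delta=0$. Fix $\varepsilon>0$ and $n\geq1$, and put
\[
\theta=\tau\wedge\inf\{t:\Lambda_t\geq n\},\qquad z=D_\mu D_\nu P_\varepsilon u,\qquad X=\|z\|_{\bL_p(\theta,\delta)} .
\]
Since $\delta\leq a^{11}$, we have $\int_0^\theta\delta\,dt\leq n$. Also $\|z\|_p\leq N(d,\varepsilon)\|u\|_p$. Hence $X<\infty$ by \eqref{F sup}.

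\smallskip
{\bf Step 1.} (Fixed $r$) For $r>\varepsilon$, apply Lemma \ref{energy lem} with $K=D_\mu D_\nu P_r$, so that $v=P_{r-\varepsilon}z$. We have $|Kg|\leq|\nabla P_rg_{x^\nu}|$, and one integration by parts gives
\begin{align*}
\int p|v|^{p-2}v\,KF\,dx&=-c_p\int|v|^{p-2}v_{x^\mu}\,D_\nu P_rF\,dx\\
&\leq\frac{c_p}2\int|v|^{p-2}\big(\delta|\nabla v|^2+\delta^{-1}|\nabla P_rF|^2\big)\,dx .
\end{align*}
Where $\delta=0$, both sides vanish. By \eqref{qv} and \eqref{F sup}, $\bE\langle M\rangle_\theta^{1/2}<\infty$, and so $\bE M_\theta=0$. Now use $\alpha^{ij}v_{x^i}v_{x^j}\geq\delta|\nabla v|^2$ in \eqref{energy} at $t=\theta$. Move the term with $\delta|\nabla v|^2$, which is almost surely finite, to the left, and take expectations:
\begin{multline}\label{fixed r}
c_p\,\bE\int_0^\theta\delta\int|v|^{p-2}|\nabla v|^2\,dx\,dt\leq2\,\bE\|D_\mu D_\nu P_ru_0\|_p^p\\
+c_p\,\bE\int_0^\theta\!\!\int|v|^{p-2}\big(\delta^{-1}|\nabla P_rF|^2+|\nabla P_rg_{x^\nu}|^2\big)\,dx\,dt .
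\end{multline}

\smallskip
{\bf Step 2.} (Integration in $r$) All integrands in \eqref{fixed r} are nonnegative. Integrating over $r\in(\varepsilon,\infty)$ and using Tonelli's theorem, we get
\[
\bE\int_0^\theta\delta\,c_pQ(z,z)\,dt\leq A^p+c_p\,\bE\int_0^\theta\big(\delta^{-1}Q(z,P_\varepsilon F)+Q(z,P_\varepsilon g_{x^\nu})\big)\,dt .
\]
By Lemma \ref{heat lem}, the left side is $X^p$, and
\[
X^p\leq A^p+2c_p\,\bE\int_0^\theta\|z\|_p^{p-2}\big(\delta^{-1}\|F\|_p^2+\|g_{x^\nu}\|_p^2\big)\,dt .
\]
The last integrand equals
\[
\big(\delta\|z\|_p^p\big)^{1-2/p}\Big[\big(\delta^{1-p}\|F\|_p^p\big)^{2/p}+\big(\delta^{1-p/2}\|g_{x^\nu}\|_p^p\big)^{2/p}\Big].
\]
This is also true almost everywhere on $\{\delta=0\}$: there $F=0$, and if $p>2$ then $g_{x^\nu}=0$ as well, because $B<\infty$. Since $2c_p\leq(2p)^2$, H\"older's inequality gives
\[
X^p\leq A^p+X^{p-2}B^2 .
\]
If $X>A$, division by $X^{p-2}$ yields $X^2\leq A^2+B^2$. So $X\leq A+B$ in every case.

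Finally, $z(t)\to u_{x^\mu x^\nu}(t)$ as distributions when $\varepsilon\downarrow0$. By duality, $\|u_{x^\mu x^\nu}(t)\|_p\leq\liminf_{\varepsilon\downarrow0}\|z(t)\|_p$. Moreover, almost surely $\theta=\tau$ for all large $n$. Fatou's lemma completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main thm}}\label{sec pf}

The operator $(1-\Delta)^{\gamma/2}$ is a bijection of $\cS$ and commutes with derivatives, and the coefficients do not depend on $x$. It therefore carries solutions to solutions, and turns each norm in the theorem into the corresponding norm with $\gamma=0$. So let $\gamma=0$.

Put $F=f-\sigma^{ik}g^k_{x^i}$. Then \eqref{main eqn} is the same equation as \eqref{F eqn}. The Cauchy--Schwarz inequality in $l_2$ gives $\|F\|_p\leq\|f\|_p+|\sigma|\,\|g_x\|_p$. Hence, for $\rho=1$ and for $\rho=\delta^{1-p}$,
\begin{equation}\label{F bound}
\|F\|_{\bL_p(\tau,\rho)}\leq\|f\|_{\bL_p(\tau,\rho)}+\|g_x\|_{\bL_p(\tau,|\sigma|^p\rho,l_2)}<\infty .
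\end{equation}
By Lemma \ref{besov lem}, $u_0\in\bL_p$. Thus Theorem \ref{well thm} and \eqref{F bound} with $\rho=1$ give existence, uniqueness, and \eqref{sup est}.

In Lemma \ref{key lem} we have $A\leq N(d,p)\|u_0\|_{\bB_p^{2-2/p}}$ by Lemma \ref{besov lem}, and the norm of $F$ in $B$ is bounded by \eqref{F bound} with $\rho=\delta^{1-p}$. Summing over $\mu$ and $\nu$ gives \eqref{main est}. \qed

\end{document}
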